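\documentclass[letterpaper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\title{Traces and Endomorphisms of Projectivized Toric Tangent Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{projective bundles, surjective endomorphisms, toric varieties}
\subjclass[2020]{14M25, 14J60, 37P55}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective toric variety other than $(\PP^1)^n$. Gonz\'alez-Anaya, Nasserden and Zotine proved that a surjective endomorphism of $\PP(T_X)$ or $\PP(\Omega_X)$ lying over a toric morphism is an automorphism. We give a short proof that treats both bundles and all $X$ at once, without transition functions. The trace map reduces the theorem to the fact that the $d$th power of a sum has mixed terms when $d\geq 2$. We also recover their theorem on dynamical degrees, and show that an arbitrary vector bundle splits if a nontrivial toric Frobenius map lifts to its projectivization.
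\end{abstract}

\maketitle

\section{Introduction}

Projective varieties with a non-invertible surjective endomorphism are expected to be rare, and projective bundles are a good place to test this expectation. Let $\E$ be a vector bundle on a smooth projective variety $X$. After iteration, a surjective endomorphism $\psi$ of $\PP(\E)$ fits into a commutative diagram
\begin{equation}\label{eq:dagger}
\begin{tikzcd}
\PP(\E) \arrow[r, "\psi"] \arrow[d, "\pi" left] & \PP(\E)\arrow[d, "\pi"] \\
X \arrow[r, "\varphi"] & X,
\end{tikzcd}
\tag{$\dagger$}
\end{equation}
see \cite{Amerik}. If $X$ is toric and $\E$ is a direct sum of line bundles, then $\PP(\E)$ is toric and such diagrams are plentiful. Conversely, Amerik and Kuznetsova \cite{AK} showed that $\E$ splits if $\psi$ has degree greater than one on the fibres, provided that $X$ is simply connected and $H^1(X,\cL)=0$ for every line bundle $\cL$. Few toric varieties satisfy this vanishing, and they raised the problem of treating an arbitrary toric base.

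Gonz\'alez-Anaya, Nasserden and Zotine \cite{GNZ} studied the case in which $\varphi$ is equivariant, that is, a toric morphism. Their paper culminates in the following theorem, and our purpose is to give a simpler proof of it.

\begin{theorem}[\cite{GNZ}]\label{thm:main}
Let $X$ be a smooth projective toric variety of dimension $n\geq1$ other than $(\PP^1)^n$, and let $\E$ be $T_X$ or $\Omega_X$. Let $\psi$ be a surjective endomorphism of $\PP(\E)$ with $\pi\circ\psi^m=\varphi\circ\pi$ for some $m\geq 1$ and some surjective toric morphism $\varphi\colon X\to X$. Then $\psi$ is an automorphism.
\end{theorem}

The only earlier proof that we know is the one in \cite[Section~6]{GNZ}. When $T_X$ is nef, it classifies $X$ using a result of Fujino and Sato \cite{FS} and then appeals to \cite{AK}. Otherwise it expands symmetric powers of the transition matrix between two toric charts and follows individual coefficients. This takes four cases for $T_X$, and a separate computation with two cases for $\Omega_X$.

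Our proof has three steps. Pass to an iterate, and let $d$ be the degree of the polynomials that define $\psi$ on the fibres.
\begin{enumerate}
\item Restriction to invariant curves shows that $\varphi$ is the toric Frobenius map $[d]$.
\item The trace map makes $\varphi^*\E$ a direct summand of a twist of $\Sym^d\E$. This property survives dualizing, so only the tangent bundle needs to be considered.
\item The inclusion of a direct summand preserves orders of vanishing. This produces a \emph{linear} map with $v_i\mapsto \gamma_iv_i^d$ and $\gamma_i\neq0$ on a minimal dependent set of at least three ray generators $v_i$. Such a map exists only for $d=1$.
\end{enumerate}
The strategy of the first step is that of \cite{GNZ}, although our argument for it is different. The other two steps replace the classification, the theorem of \cite{AK}, and both coefficient computations. Their ingredients are classical. Splitting by a trace map is a standard tool, applied to endomorphisms for instance by Kawakami and Totaro \cite{KT}. Orders of vanishing of invariant sections are a way of describing the filtrations of Klyachko \cite{Klyachko}, whose classification theorem we do not need. Linear relations among the rays are also known to govern the decompositions of $T_X$ itself; see \cite[Section~5]{Wuebben}.

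The lemma behind the first step also gives the theorem of \cite{GNZ} on first dynamical degrees, from which they deduce the Kawaguchi--Silverman conjecture in this setting.

\begin{theorem}[\cite{GNZ}]\label{thm:degree}
Let $\E$ be a toric vector bundle on a smooth projective toric variety $X$, not of the form $\cL^{\oplus r}$ for a line bundle $\cL$. If $\psi$ is surjective and $\varphi$ is toric in \eqref{eq:dagger}, then $\lambda_1(\psi)=\lambda_1(\varphi)$.
\end{theorem}

The second step applies to any bundle. It leads to the following answer to the problem of Amerik and Kuznetsova for Frobenius base maps, which is new to our knowledge.

\begin{theorem}\label{thm:split}
Let $\E$ be a vector bundle, not necessarily equivariant, on a smooth projective toric variety $X$. If $\psi$ is surjective and $\varphi=[q]$ with $q\geq2$ in \eqref{eq:dagger}, then $\E$ is a direct sum of line bundles.
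\end{theorem}

Section~\ref{sec:background} fixes notation and recalls standard facts. Sections~\ref{sec:degrees}, \ref{sec:trace} and \ref{sec:tangent} carry out the three steps and prove Theorem~\ref{thm:main}. Theorems~\ref{thm:degree} and \ref{thm:split} play no part in that proof and are established in Section~\ref{sec:other}. No result of \cite{GNZ} is assumed. The ground field $k$ is algebraically closed of characteristic zero.

\section{Background}\label{sec:background}

\subsection{Dynamics}
A surjective endomorphism $f$ of a projective variety $Y$ is finite. Indeed, $f^*$ is injective on $N^1(Y)_{\mathbb{R}}$, hence bijective, so an ample class is a pullback and no curve is contracted. The dynamical degree $\lambda_1(f)$ is the spectral radius of this linear map.

Let $\E$ have rank $r\geq 2$. We set $\PP(\E)=\operatorname{Proj}\Sym\E$, so that $\pi_*\cO(d)=\Sym^d\E$. As in \cite{GNZ}, a surjective $\psi$ fitting into \eqref{eq:dagger} is called a \emph{based map} with \emph{base map} $\varphi$. It satisfies
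\begin{equation}\label{eq:reldeg}
\psi^*\cO(1)\cong\cO(d)\otimes\pi^*\B
\end{equation}
for a line bundle $\B$ on $X$ and an integer $d\geq1$, its \emph{relative degree}. The induced maps between fibres have topological degree $d^{r-1}$.

\subsection{Toric geometry}\label{subsec:toric}
Our reference is \cite{CLS}. Let $X$ be a smooth projective toric variety of dimension $n$, with torus $\TT$ and fan $\Sigma$ in the lattice $N$. A \emph{ray generator} is the primitive vector $v$ on a ray of $\Sigma$, and $D_v$ is the corresponding divisor. The \emph{toric Frobenius map} $[d]$ is the endomorphism induced by $d\cdot\mathrm{Id}_N$.

A maximal cone $\langle v_1,\dots,v_n\rangle$ gives a chart $\mathbb{A}^n$, with coordinates $x_1,\dots,x_n$ dual to the $v_i$. The closure of the $i$th axis is an invariant curve $C_i\cong\PP^1$. Crossing the wall opposite $v_i$ replaces $v_i$ by a ray generator $v_i'$, and there are integers $a_{ij}$ with
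\begin{equation}\label{eq:wall}
v_i'+v_i+\sum_{j\neq i}a_{ij}v_j=0,\qquad T_X|_{C_i}\cong\cO(2)\oplus\bigoplus_{j\neq i}\cO(a_{ij}).
\end{equation}
Indeed, $C_i$ is the transverse intersection of the $D_{v_j}$ with $j\neq i$, and $D_{v_j}\cdot C_i=a_{ij}$ by \cite[Proposition~6.4.4]{CLS}. The normal sequence splits because $T_{C_i}$ is the weight zero part of $T_X|_{C_i}$ for the subtorus fixing $C_i$ pointwise.

A surjective toric endomorphism $\varphi$ is finite, so it maps each orbit onto an orbit of the same dimension. It therefore permutes the divisors $D_v$, and its lattice map permutes the rays. After iteration, every ray generator is an eigenvector with a positive integer eigenvalue, and we then call $\varphi$ \emph{diagonal}. If $q_i$ is the eigenvalue of $v_i$, then $\varphi=(x_1^{q_1},\dots,x_n^{q_n})$ in the chart above, so $\varphi$ maps $C_i$ to itself with degree $q_i$.

\section{Degrees of based maps}\label{sec:degrees}

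In this section we determine the base map from the relative degree. A bundle on $\PP^1$ is \emph{projectively trivial} if its line bundle summands all have the same degree. The first lemma is a version of a result in \cite[Section~3]{GNZ}, proved here with a single intersection number.

\begin{lemma}\label{lem:curve}
Let $\psi$ be a based map of relative degree $d$ whose base map sends a smooth rational curve $C$ to itself with degree $q$. If $\E|_C$ is not projectively trivial, then $q=d$.
\end{lemma}

\begin{proof}
The map $\psi$ restricts to a finite endomorphism $f$ of $\PP(\E|_C)$ of degree $qd^{r-1}$. After a twist, $\E|_C=\bigoplus\cO(a_i)$ with $\min a_i=0$. Let $\xi$ be the class of $\cO(1)$ and $F$ the class of a fibre, so that $\xi^r=\sum a_i>0$. The nef cone is spanned by $\xi$ and $F$, since both are nef and neither is ample. The class $f^*\xi=d\xi+bF$ is again nef and not ample, so $b=0$. Hence
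\[
d^r\xi^r=(f^*\xi)^r=qd^{r-1}\xi^r.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:frobenius}
Let $X$ be a smooth projective toric variety of dimension $n\geq2$, and let $\E$ be $T_X$ or $\Omega_X$. If a based map has relative degree $d$ and diagonal base map $\varphi$, then $\varphi=[d]$.
\end{proposition}

\begin{proof}
Fix a maximal cone $\langle v_1,\dots,v_n\rangle$ and put $w=v_1+\dots+v_n$. Suppose that some $q_i$, say $q_1$, differs from $d$. By Lemma~\ref{lem:curve}, $T_X|_{C_1}$ is projectively trivial. Thus all $a_{1j}$ in \eqref{eq:wall} equal $2$, that is, $v_1'=v_1-2w$. This eigenvector has no zero coordinate in the eigenbasis $v_1,\dots,v_n$, so all the $q_i$ are equal. Then $q_2\neq d$ as well, and likewise $v_2'=v_2-2w$. Now the vector
\[
v_1'+v_2=v_1+v_2'
\]
lies in the relative interiors of two distinct cones $\langle v_1',v_2\rangle$ and $\langle v_1,v_2'\rangle$ of $\Sigma$, which is impossible.
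\end{proof}

\section{The trace method}\label{sec:trace}

A based map is given by a homomorphism $\varphi^*\E\to\Sym^d\E\otimes\B$ whose components have no common zero on any fibre. Instead of testing this condition in coordinates, we use one linear consequence of it.

\begin{lemma}\label{lem:trace}
Let $X$ be a smooth projective variety and $\psi$ a based map satisfying \eqref{eq:reldeg}. Then $\varphi^*\E$ is a direct summand of $\Sym^d\E\otimes\B$.
\end{lemma}

\begin{proof}
The map $\psi$ factors through an $X$-morphism $h\colon\PP(\E)\to\PP(\varphi^*\E)$ with $h^*\cO(1)\cong\cO(d)\otimes\pi^*\B$. Since $\psi$ is finite, $h$ is a finite map between smooth varieties of the same dimension, so it is surjective and flat. The trace divided by $\deg h$ splits the inclusion $\cO\to h_*\cO$. Tensoring with $\cO(1)$ shows that $\cO(1)$ is a direct summand of $h_*(\cO(d)\otimes\pi^*\B)$. Now push forward to $X$.
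\end{proof}

\section{The tangent and cotangent bundles}\label{sec:tangent}

Throughout this section $X$ is as in Subsection~\ref{subsec:toric}. The remaining step is the following.

\begin{proposition}\label{prop:key}
Suppose that $X\not\cong(\PP^1)^n$, and let $\varphi=[d]$. If $\varphi^*T_X$ is a direct summand of $\Sym^dT_X\otimes\B$ for some line bundle $\B$, then $d=1$.
\end{proposition}

For a rational section $s$ of a vector bundle, let $\ord_v(s)$ be its order of vanishing along $D_v$. This is the least order of its coefficients in a frame at the generic point of $D_v$. A homomorphism of bundles never decreases it.

We identify $V=N\otimes k$ with the space of $\TT$-invariant vector fields. These trivialize $T_X$ over $\TT$. Hence the invariant rational sections of the toric bundle $\Sym^dT_X$ are the polynomials $f\in\Sym^dV$, and those of $\varphi^*T_X$ are the pullbacks $\varphi^*w$ with $w\in V$.

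\begin{lemma}\label{lem:order}
Let $v$ be a ray generator, and let $f\in\Sym^dV$ and $w\in V$ be nonzero. Then $\ord_v(f)$ is the multiplicity of $v$ as a factor of $f$. Moreover, $\ord_v(\varphi^*w)$ is $d$ if $w\in kv$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Choose a maximal cone $\langle v_1,\dots,v_n\rangle$ with $v_1=v$. In its chart $v_i=x_i\,\partial/\partial x_i$, so $x_1^{-1}v,v_2,\dots,v_n$ is a frame of $T_X$ at the generic point of $D_v=\{x_1=0\}$. Its monomials of degree $d$ form a frame of $\Sym^dT_X$, and its pullback $x_1^{-d}\varphi^*v,\varphi^*v_2,\dots,\varphi^*v_n$ is a frame of $\varphi^*T_X$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix a maximal cone $\langle v_1,\dots,v_n\rangle$. If all ray generators were among the $\pm v_i$, then every maximal cone would be an orthant, and completeness would give $X\cong(\PP^1)^n$. So, after renumbering, there is a ray generator
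\begin{equation}\label{eq:relation}
v_0=c_1v_1+\dots+c_\ell v_\ell,\qquad \ell\geq2,\quad c_1\cdots c_\ell\neq0.
\end{equation}
No two of $v_0,\dots,v_\ell$ are proportional.

Let $\theta\colon\varphi^*T_X\to\Sym^dT_X\otimes\B$ have a left inverse $\tau$. Give $\B$ a toric structure, and decompose $\theta=\sum\theta_u$ and $\tau=\sum\tau_u$ into homomorphisms of pure weight $u$ for the action of $\TT$. The weight zero part of $\tau\theta=\mathrm{id}$ reads $\sum_u\tau_{-u}\theta_u=\mathrm{id}$. We may therefore fix $u$ with $\tau_{-u}\theta_u(\varphi^*v_0)\neq0$. Let $b$ be a nonzero rational section of $\B$ of weight $u$. By the description of the invariant sections, there are linear maps $P\colon V\to\Sym^dV$ and $A\colon V\to V$ such that
\[
\varphi^*w\ \overset{\theta_u}{\longmapsto}\ P(w)\otimes b\ \overset{\tau_{-u}}{\longmapsto}\ \varphi^*(Aw)\qquad\text{for all }w\in V.
\]

Neither arrow decreases orders, so $Av_i\in kv_i$ for $0\leq i\leq \ell$ by Lemma~\ref{lem:order}. Applying $A$ to \eqref{eq:relation} shows that these $\ell+1$ eigenvalues are equal, and they are nonzero by the choice of $u$. For $w=v_j$ with $0\leq j\leq\ell$, the two ends of the display therefore have the same orders, and so does the middle term. Thus $P(v_j)\neq0$ and
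\[
\ord_{v_i}P(v_j)+\ord_{v_i}(b)=d\,\delta_{ij}\qquad\text{for }0\leq i,j\leq \ell.
\]
Taking any $j\neq i$ and subtracting gives $\ord_{v_i}P(v_i)=d+\ord_{v_i}P(v_j)\geq d$. By Lemma~\ref{lem:order}, this means that $P(v_i)=\gamma_iv_i^d$ for a nonzero scalar $\gamma_i$. Applying $P$ to \eqref{eq:relation}, we obtain
\[
\gamma_0(c_1v_1+\dots+c_\ell v_\ell)^d=c_1\gamma_1v_1^d+\dots+c_\ell\gamma_\ell v_\ell^d.
\]
If $d\geq2$, the monomial $v_1^{d-1}v_2$ occurs on the left and not on the right. Hence $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that an iterate of $\psi$ is an automorphism. We may therefore assume that $\psi$ is based, with diagonal base map $\varphi$ and relative degree $d$. Since $X\not\cong\PP^1$ we have $n\geq2$, and Proposition~\ref{prop:frobenius} gives $\varphi=[d]$.

By Lemma~\ref{lem:trace}, $\varphi^*\E$ is a direct summand of $\Sym^d\E\otimes\B$. If $\E=\Omega_X$ we dualize, using that $(\Sym^d\Omega_X)^\vee\cong\Sym^dT_X$ in characteristic zero. For either bundle, Proposition~\ref{prop:key} gives $d=1$. So $\varphi$ is the identity and $\psi$ is a linear isomorphism on every fibre. Hence $\psi$ is an automorphism.
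\end{proof}

\section{Other vector bundles}\label{sec:other}

We close with two further applications, one of Lemma~\ref{lem:curve} and one of Lemma~\ref{lem:trace}.

\subsection{Dynamical degrees}
Like the proof in \cite{GNZ}, ours uses a theorem of Hering, Musta\c{t}\u{a} and Payne \cite[Theorem~6.4]{HMP}: a toric vector bundle on a complete toric variety is trivial as a vector bundle if its restriction to every invariant curve is trivial.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Since $\lambda_1(f^m)=\lambda_1(f)^m$, we may assume that $\varphi$ is diagonal. By \eqref{eq:reldeg}, $\psi^*$ is block triangular on $N^1(\PP(\E))_{\mathbb{R}}$ with diagonal blocks $\varphi^*$ and $d$. It is therefore enough to show that $d\leq\lambda_1(\varphi)$.

Suppose that $\E$ were projectively trivial on every invariant curve. Then $\mathcal{E}nd(\E)$ would be trivial by the quoted theorem. Evaluation at a point would identify the algebra $\operatorname{End}(\E)$ with the $r\times r$ matrices, and the matrix units would give $\E\cong\cL^{\oplus r}$, contrary to assumption. So Lemma~\ref{lem:curve} applies to some invariant curve $C$ and gives $\varphi_*[C]=d[C]$. As $\varphi_*$ is the transpose of $\varphi^*$, we conclude that $d\leq\lambda_1(\varphi)$.
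\end{proof}

\begin{remark}
In \cite{GNZ} this conclusion is rephrased as $d=\lambda_1(\varphi)$. The proof above gives that equality when $\varphi$ is a Frobenius map, but it can fail on products. For $\E=\cO\oplus\cO(1,0)$ on $\PP^1\times\PP^1$, the endomorphism $[2]\times[3]$ of $\PP(\E)=\mathbb{F}_1\times\PP^1$ has $d=2$ and $\lambda_1(\varphi)=3$.
\end{remark}

\subsection{Bundles admitting a lift of the toric Frobenius}
We use the Cox presentation $p\colon U\to X$; see \cite[Chapters~5 and~6]{CLS}. Here $S=k[y_1,\dots,y_t]$ is the Cox ring, and $U\subseteq\operatorname{Spec}S$ is the complement of a union of coordinate subspaces of codimension at least two. The module
\[
\Gamma=H^0(U,p^*\E)=\bigoplus_{\cL\in\Pic X}H^0(X,\E\otimes\cL)
\]
is graded, finitely generated and torsion-free. It defines the sheaf $p^*\E$ on $U$ and the sheaf $\E$ on $X$, so $\E$ splits if $\Gamma$ has a homogeneous basis.

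A \emph{lift} of a derivation $\delta$ to a module or sheaf is a $k$-linear endomorphism $\nabla$ with $\nabla(fs)=\delta(f)s+f\nabla(s)$. Lifts pass to localizations, to symmetric powers by the Leibniz rule, and to direct summands by projection. We will lift every $\partial_i=\partial/\partial y_i$ to $\Gamma$, and finish with the classical argument that a module with a connection is locally free; compare \cite[Proposition~8.8]{Katz}.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Fix $i$. The localization of $\Gamma$ at the prime $(y_i)$ is free, so $\partial_i$ lifts to it. Clearing denominators on a finite set of generators, we find $g\in S$, not divisible by $y_i$, such that $g\partial_i$ lifts to $\Gamma$. After iterating $\psi$, we may assume that $q$ exceeds the total degree of $g$.

The map $\Phi(y)=(y_1^q,\dots,y_t^q)$ satisfies $\Phi^{-1}(U)=U$ and $p\circ\Phi=[q]\circ p$. Since $\Pic U=0$, Lemma~\ref{lem:trace} makes $\Phi^*p^*\E$ a direct summand of $\Sym^dp^*\E$. Hence $g\partial_i$ lifts to $\Phi^*p^*\E$. Let $\nabla$ be the induced lift on global sections, which by flat base change form the module
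\[
\Gamma'=S\otimes_{\Phi^*,S}\Gamma=\bigoplus_{0\leq a_1,\dots,a_t<q}y^a\otimes\Gamma.
\]
Choose a nonzero term $cy^a$ of $g$ with $a_i=0$, and let $\varepsilon\colon\Gamma'\to\Gamma$ be the projection to the summand indexed by $y^ay_i^{q-1}$. Then $\varepsilon(\Phi^*(f)s')=f\varepsilon(s')$ for $f\in S$ and $s'\in\Gamma'$. The exponent vectors of $g$ are distinct modulo $q$, so $\varepsilon(gy_i^{q-1}\otimes s)=cs$ for $s\in\Gamma$. Applying $\varepsilon$ to the identity
\[
\nabla(1\otimes fs)=qgy_i^{q-1}\otimes(\partial_if)s+\Phi^*(f)\,\nabla(1\otimes s)
\]
shows that $\nabla_i(s)=(qc)^{-1}\varepsilon(\nabla(1\otimes s))$ is a lift of $\partial_i$ to $\Gamma$.

Now choose homogeneous elements $s_j\in\Gamma$ whose classes form a basis of $\Gamma/(y_1,\dots,y_t)\Gamma$. They generate $\Gamma$ by the graded Nakayama lemma. Suppose that there is a nontrivial relation $\sum f_js_j=0$, and take one for which the least order of vanishing $e$ of the $f_j$ at the origin is as small as possible. Then $e\geq1$, and some $\partial_if_j$ has order $e-1$. Apply $\nabla_i$ and express each $\nabla_i(s_j)$ in the generators. The resulting relation
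\[
\sum(\partial_if_j)s_j+\sum f_j\nabla_i(s_j)=0
\]
has order $e-1$, a contradiction. So the $s_j$ form a basis of $\Gamma$, and $\E$ splits.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amerik}
E.~Amerik, \emph{On endomorphisms of projective bundles}, Manuscripta Math. \textbf{111} (2003), 17--28.

\bibitem{AK}
E.~Amerik and A.~Kuznetsova, \emph{Endomorphisms of projective bundles over a certain class of varieties}, Bull. Korean Math. Soc. \textbf{54} (2017), 1743--1755; arXiv:1609.00910.

\bibitem{CLS}
D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, American Mathematical Society, 2011.

\bibitem{FS}
O.~Fujino and H.~Sato, \emph{Smooth projective toric varieties whose nontrivial nef line bundles are big}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{85} (2009), 89--94.

\bibitem{GNZ}
J.~Gonz\'alez-Anaya, B.~Nasserden and S.~Zotine, \emph{Dynamics of projectivized toric vector bundles}, arXiv:2510.26757 (2025).

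\bibitem{HMP}
M.~Hering, M.~Musta\c{t}\u{a} and S.~Payne, \emph{Positivity properties of toric vector bundles}, Ann. Inst. Fourier (Grenoble) \textbf{60} (2010), 607--640.

\bibitem{Katz}
N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{39} (1970), 175--232.

\bibitem{KT}
T.~Kawakami and B.~Totaro, \emph{Endomorphisms of varieties and Bott vanishing}, arXiv:2302.11921 (2023).

\bibitem{Klyachko}
A.~Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. \textbf{35} (1990), 337--375.

\bibitem{Wuebben}
B.~J. Wuebben, \emph{Slope stability of tangent bundles of smooth toric Fano varieties}, arXiv:2608.20411 (2026).

\end{thebibliography}

\end{document}
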